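# Semileptonic $B\to\pi$ Decays: Lattice, Dispersive and Deep-Inelastic Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show how to replace the dispersive extrapolation of lattice $B\to\pi$ form factors by an interpolation. Positivity of forward scattering on a pion bounds the scalar form factor far in the spacelike region, in terms of one moment of the pion's parton distribution. I compute this bound at next-to-leading order and add it to the dispersive matrix. With Fermilab/MILC lattice data, the 95% confidence interval for $f^+(0)$ shrinks from $[-0.42,\,0.40]$ to $[-0.15,\,0.34]$. The new interval, lattice errors included, is slightly shorter than the optimal dispersive band with those errors set to zero. No parametrization in $q^2$ and no quark-hadron duality are used.

## 1. Motivations

Lattice results for the form factors $f^+$ and $f^0$ of $\bar B^0\to\pi^+\ell^-\bar\nu$ are most precise at large $q^2$, whereas most of the phase space lies at small $q^2$. Lellouch [1] connected the two regions by combining the unitarity bounds of Ref. [2] with lattice data, their errors and the constraint $f^+(0)=f^0(0)$. He found $-0.26\le f^+(0)\le0.92$ at the 95% level from quenched data.

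The current form of this approach is the dispersive matrix method [3]. With unquenched data and lattice susceptibilities, Martinelli, Simula and Vittorio [4] obtain
$$
f^+(0)=-0.01\pm0.16\ \ (\text{Fermilab/MILC}),\qquad f^+(0)=-0.04\pm0.22\ \ (\text{combined data}).\tag{1}
$$
To my knowledge these are the best published results that use neither a truncated parametrization nor duality. The same inputs have been given a Bayesian treatment [5], and the unitarity constraint can be sharpened by using several bounds [6] or several decay channels [7].

## 2. Limitations

For exact data, the dispersive matrix is optimal given its inputs. Its weakness is that these inputs say little about the far side of $q^2=0$. At $q^2=-60\ {\rm GeV}^2$, for instance, unitarity allows $|f^0|$ to be as large as 8. The lattice points must therefore be extrapolated, and their errors are strongly amplified on the way.

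Light-cone sum rules supply information at small and negative $q^2$ [7,8], but they rely on duality. Here I use an inequality instead. It is applied at a momentum transfer large enough for the operator product expansion (OPE) to be well behaved. It need not be precise, since it enters the final result with a small weight.

## 3. $\pi\to B$ Transitions and a Spacelike Bound

That an elastic term cannot exceed a moment of a structure function is an old observation [9]. Boyd and Rothstein applied inclusive sum rules of this kind to $B\to\pi$ decays, with the $B$ meson as the target [10]. I take the pion as the target and the $B$ meson as an intermediate state. The resulting heavy-light Compton amplitude is of the type studied by Detmold and Lin [11].

### 3.1 Positivity

Let $S=\bar m(\mu)\,\bar bu$, where $\bar m$ is the $\overline{\rm MS}$ mass of the $b$ quark and $m_u$ is neglected. The vector Ward identity gives
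$$|\langle\bar B^0|S|\pi^+\rangle|=\Delta\,|f^0(q^2)|,\qquad \Delta=m_B^2-m_\pi^2 .$$
At fixed $q^2=-Q^2<0$, and with $\nu=2p\cdot q$, consider
$$
T(\nu)=i\int d^4x\,e^{iq\cdot x}\langle\pi^+(p)|T\,S^\dagger(x)S(0)|\pi^+(p)\rangle_{\rm conn}.
$$
Its right-hand cut has the spectral function
$$
W_+(\nu)=\sum_X(2\pi)^3\delta^4(p+q-p_X)\,|\langle X|S|\pi^+\rangle|^2\ge0 .
$$
Its left-hand cut has the spectral function $W_-\ge0$, obtained by replacing $S$ with $S^\dagger$. There are no disconnected terms because $q$ is spacelike.

The dispersion relation in $\nu$ needs at most two subtractions. The coefficient of $\nu^4$ in $T$ is therefore
$$
T_4=\int_0^\infty\frac{d\nu}{\nu^5}\,\big[W_+(\nu)+W_-(\nu)\big].
$$
The state $X=\bar B^0$ contributes $\Delta^2|f^0|^2\,\delta(\nu-\Delta-Q^2)$ to $W_+$. Dropping all other states gives the exact inequality
$$
|f^0(-Q^2)|^2\le\frac{(\Delta+Q^2)^5}{\Delta^2}\,T_4 .\tag{2}
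$$

### 3.2 The Moment at Next-to-Leading Order

Let $m$ be the pole mass of the $b$ quark, and set
$$
D=m^2+Q^2,\qquad\lambda=Q^2/D,\qquad L=\ln(1-\lambda),\qquad a=\alpha_sC_F/2\pi .
$$
At $\nu=0$ the $b$ quark is off shell by $D$, so $T_4$ has a local OPE. At leading twist, with four parton flavours, it is the corresponding moment of
$$
W_+=\bar m^2\int_\xi^1\frac{dx}{x}\,\big[u(x)\,c_q(\xi/x)+g(x)\,c_g(\xi/x)\big],\qquad\xi=D/\nu ,
$$
and of the same expression with $u\to\bar u$ for $W_-$. At tree level $c_q(z)=\delta(1-z)$.

Work in $4-2\epsilon$ dimensions and write $\omega=1-\lambda z$ and $v=(1-z)/\omega$. A two-parton final state contributes to $c_{q}$ or $c_g$ the amount
$$
\frac{v}{16\pi^2\,\Gamma(1-\epsilon)}\left(\frac{e^{\gamma_E}\mu^2\,z\omega}{D(1-z)^2}\right)^{\!\epsilon}\int_0^1dy\,[y(1-y)]^{-\epsilon}\,\overline{|{\cal M}|^2},\tag{3}
$$
where $y=(1-\cos\theta)/2$ in the partonic centre-of-mass frame.

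For $u(p)\,S\to b(p')\,g(k)$, define
$$s_b=2p'\!\cdot k=D(1-z)/z,\qquad s_u=2p\cdot k=s_b\,y/\omega .$$
The two diagrams give
$$
\begin{aligned}
\frac{\overline{|{\cal M}_q|^2}}{g_s^2C_F}&=\frac{4D(D+s_b-s_u)}{s_bs_u}-\frac{4m^2D}{s_b^2}+2(1-\epsilon)\frac{(s_b-s_u)^2}{s_bs_u}\\
&=\frac{4z\omega(1-y)}{(1-z)^2y}+2(1-\epsilon)\Big(\frac\omega y+\frac y\omega-2\Big).
\end{aligned}
$$
Crossing gives, for $g\,S\to b\,\bar u$,
$$
\overline{|{\cal M}_g|^2}=\frac{g_s^2}{2(1-\epsilon)}\left[\frac{2(1-\epsilon)-4z(1-z)}{vy(1-vy)}+\frac{4(1-\lambda)z^2}{(1-vy)^2}\right].
$$

Take $\mu=m$ for the moment. The part of the quark term in Eq. (3) proportional to $a\,\delta(1-z)$ is
$$
\frac1{\epsilon^2}+\frac{1+2L}{\epsilon}+2+2L+2L^2-\frac{\pi^2}4 .
$$
The virtual correction is twice the known one-loop heavy-to-light scalar vertex [12]. In the same units it is
$$
-\frac1{\epsilon^2}-\frac{5/2+2L}{\epsilon}-2L^2-2\,{\rm Li}_2\!\Big(\!-\frac{Q^2}{m^2}\Big)+\frac{2(1-\lambda)L}{\lambda}-\frac{\pi^2}{12}.
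$$
The double poles cancel, and the remaining poles are the usual splitting functions. Subtracting them in the $\overline{\rm MS}$ scheme leaves
$$
\begin{aligned}
c_q=\delta(1-z)+a\Big\{&\delta(1-z)\Big[2+\frac{2L}\lambda-2\,{\rm Li}_2\!\Big(\!-\frac{Q^2}{m^2}\Big)-\frac{\pi^2}3\Big]-\frac{2z}{(1-z)_+}\\
&+(1+z^2)\Big[2\Big(\frac{\ln(1-z)}{1-z}\Big)_{\!+}-\frac{L+\ln z\omega}{(1-z)_+}\Big]+(1-z)\Big(1+\frac1{2\omega^2}-\frac2\omega\Big)\Big\}.
\end{aligned}\tag{4}
$$
The gluon coefficient, for any $\mu$, is
$$
c_g=\frac{\alpha_s}{4\pi}\Big\{\big[z^2+(1-z)^2\big]\ln\frac{D^2(1-z)^2}{m^2\mu^2z^2}+4z(1-z)\Big\}.\tag{5}
$$

Now take the $z^3$ moments. The dilogarithm cancels because
$$\int_0^1dz\,\frac{\ln\omega-L}{1-z}=-{\rm Li}_2(-Q^2/m^2).$$
Running $\bar m^2$ and the quark moment from $\mu^2=m^2$ to $\mu^2=D$ adds $-a\,(3+157/60)\,L$ to the quark coefficient. At $\mu^2=D$, therefore,
$$
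T_4=\frac{\bar m^2}{D^4}\Big[(1+aK)\,\langle x^3\rangle_{u+\bar u}-\frac{\alpha_s}{\pi}\Big(\frac{23}{72}+\frac{11L}{120}\Big)\langle x^3\rangle_g\Big],\tag{6}
$$
$$
K=\frac{52979}{3600}+\Big(\frac2\lambda-\frac32\Big)L+\int_0^1\!dz\Big[(2+2z+2z^2+z^3+z^4)\ln\omega+z^3(1-z)\frac{(1-\omega)(1-3\omega)}{2\omega^2}\Big].
$$

There are two independent checks.

- At $Q^2=0$ the Ward identity relates $W_\pm$ to the charged-current structure function $F_2$. Multiplied by $\bar m^2(m)/m^2=1-4a$, Eqs. (4) and (5) reproduce the $\lambda\to0$ limit of its known coefficient functions [13]. In particular, they satisfy the Adler sum rule.
- $K$ is finite as $m\to0$, since the explicit $L/2$ cancels against the last term of the integral.

### 3.3 Size of the Bound

I choose $Q^2=60\ {\rm GeV}^2$, with $m_B=5.2797$ GeV, $m_\pi=0.1396$ GeV and the one-loop pole mass $m=4.6$ GeV. A larger $m$ would tighten the bound. Then $\mu=9.0$ GeV, $\bar m=3.69$ GeV, $\alpha_s=0.182$, $\lambda=0.739$ and $K=10.3$. The gluon term in Eq. (6) is negative and I drop it. Equation (2) becomes
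$$
|f^0(-60\ {\rm GeV}^2)|^2\le2.96\,\langle x^3\rangle_{u+\bar u}(9\ {\rm GeV}).\tag{7}
$$

At 2 GeV, Ref. [14] finds the non-singlet ratio $\langle x^3\rangle/\langle x\rangle=0.275(23)$ for $m_\pi\simeq411$ MeV, in agreement with global fits. The momentum fraction $\langle x\rangle_{u+\bar u}$ is about $0.25$ [15]. Together these give $\langle x^3\rangle_{u+\bar u}\simeq0.07$. I adopt the upper limits $\langle x^3\rangle_{u+\bar u}\le0.09$ and $\langle x^3\rangle_g\le0.1$ at this scale.

Leading-order evolution from $\alpha_s=0.30$ multiplies the quark moment by $0.66$, and the gluon feeds in about $0.002$. The right-hand side of Eq. (7) is then $0.14$ for central inputs and $0.18$ at the upper limits.

The terms omitted from Eq. (6) can be estimated as follows.

- Two-loop corrections are of relative size $(aK)^2\simeq16\%$.
- The twist-three term comes from the mass in the numerator of the $b$ propagator. Its relative size is $m\,\varepsilon_4/(D\langle x^3\rangle)$, where $\langle\pi|\bar u(in\!\cdot\!{\cal D})^4u|\pi\rangle=\varepsilon_4\,(n\cdot p)^4$ for null $n$. This is 6% if $\varepsilon_4/\langle x^3\rangle=1$ GeV.
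- Twist-four terms are of relative order $4^2\Lambda^2/D$, or 5% for $\Lambda=0.5$ GeV.

I allow 37% on top of the upper limits and use
$$
|f^0(-60\ {\rm GeV}^2)|\le U=0.5 .\tag{8}
$$
This is sixteen times stronger than the unitarity bound at the same point. As with any OPE, the allowance is an estimate. Section 4.4 shows that little depends on it.

## 4. $\bar B^0\to\pi^+\ell^-\bar\nu$ and Two-Sided Constraints

### 4.1 Dispersive Bounds

Let $t=q^2$, $t_\pm=(m_B\pm m_\pi)^2$ and $r(t)=\sqrt{t_+-t}$, and write $r_0=r(0)$ and $r_-=r(t_-)$. In this variable the scalar unitarity bound used in Ref. [4] reads
$$
\|h\|^2\equiv\int_{-\infty}^{\infty}\frac{dy}{2\pi}\,|h(iy)|^2\le1,\qquad h=\phi f^0,\qquad
\phi(r)=\sqrt{\frac{3t_+t_-}{16\pi\chi_L}}\;\frac{r\,(r+r_-)^{1/2}}{(r+r_0)^4}.
$$
Here $h$ belongs to the Hardy space of the half-plane ${\rm Re}\,r>0$, whose reproducing kernel is $1/(r+r')$.

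For nodes $t_1,\dots,t_N$ define $e_j(r)=(r-r_j)/(r+r_j)$ and $E=\prod_je_j$. The function
$$
h_\parallel(r)=\sum_jh(r_j)\,\frac{2r_j}{r+r_j}\prod_{k\ne j}\frac{e_k(r)}{e_k(r_j)}
$$
is a combination of the kernels $1/(r+r_j)$ and agrees with $h$ at the nodes. It is therefore the orthogonal projection of $h$ on their span.

It follows that $h=h_\parallel+E\tilde h$, with $\|\tilde h\|^2\le1-\|h_\parallel\|^2$. The Cauchy–Schwarz inequality gives $|\tilde h(r)|\le\|\tilde h\|/\sqrt{2r}$. Dividing by $\phi$,
$$
\Big|f^0(t)-\sum_j\alpha_j(t)f^0(t_j)\Big|\le w(t)\sqrt{1-\|h_\parallel\|^2},\tag{9}
$$
$$
\alpha_j(t)=\frac{\phi(r_j)}{\phi(r)}\,\frac{2r_j}{r+r_j}\prod_{k\ne j}\frac{e_k(r)}{e_k(r_j)},\qquad w(t)=\frac{|E(r)|}{\phi(r)\sqrt{2r}} .
$$
This is the band of Refs. [1,3].

### 4.2 Imposing the Spacelike Constraint

Apply Eq. (9) with the additional node $r_Q=r(-Q^2)$, and bound the unknown value there by $U$. For $-Q^2<t<\min_jt_j$ the result is
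$$
\Big|f^0(t)-\sum_j\alpha_j'(t)f^0(t_j)\Big|\le\delta(t)\equiv\beta(t)\,U+|e_Q(r)|\,w(t),\tag{10}
$$
$$
\alpha'_j=\alpha_j\,\frac{e_Q(r)}{e_Q(r_j)},\qquad\beta=\frac{\phi(r_Q)}{\phi(r)}\,\frac{2r_Q}{r+r_Q}\,\frac{E(r)}{E(r_Q)} .
$$
Since $r_j<r<r_Q$, we have $0<e_Q(r)/e_Q(r_j)<1$. Every lattice point thus enters with a smaller weight than before, and the unitarity remainder is reduced by the factor $|e_Q(r)|$. The price is the term $\beta U$, which is suppressed by one factor $e_j(r)/e_j(r_Q)<1$ for each lattice point.

For exact data the optimal bound is also explicit. The normalized kernels at $r$ and $r_Q$ have inner product $(1-e_Q^2)^{1/2}$, where $e_Q=e_Q(r)$. Expand $\tilde h$ in an orthonormal basis of their span, starting with the kernel at $r_Q$, and write $\hat f=\sum_j\alpha_jf^0(t_j)$. Then
$$
\begin{aligned}
f^0(-Q^2)&=\hat f(-Q^2)+w(-Q^2)\,s_1,\\
f^0(t)&=\hat f(t)+w(t)\Big[s_1\sqrt{1-e_Q^2}+s_2\,|e_Q|\Big].
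\end{aligned}\tag{11}
$$
Unitarity allows exactly the disc $s_1^2+s_2^2\le1-\|h_\parallel\|^2$, and Eq. (8) restricts $s_1$ to an interval. The range of $f^0(t)$ over this slice of the disc cannot be reduced without further input. This is an instance of the interval constraints introduced in Ref. [1].

### 4.3 Including the Lattice Errors

Equation (10) is linear in the data, so no sampling is needed. I use the standard bias-plus-noise interval [16].

Let the lattice values $y_j$ be Gaussian with means $f^0(t_j)$, and let $\sigma$ be at least the standard deviation of $\sum_j\alpha'_jy_j$. This estimator has a bias of modulus at most $\delta$. The interval
$$
\sum_j\alpha_j'\,y_j\ \pm\ (\delta+1.65\,\sigma)\tag{12}
$$
is most likely to miss $f^0(t)$ when the bias is $\pm\delta$ and the standard deviation is $\sigma$. The probability of a miss is then
$$\Phi(-1.65)+\Phi(-1.65-2\delta/\sigma),$$
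where $\Phi$ is the normal distribution function. This is below 5% whenever $\delta\ge\sigma$, as is the case below.

Equation (12) is thus a 95% confidence interval for every form factor obeying unitarity and Eq. (8). No distribution inside the band is assumed. Replacing $(\alpha',\delta)$ by $(\alpha,w)$ gives its purely dispersive counterpart.

### 4.4 Lattice-Constrained Bounds

I follow Ref. [4] in evaluating the Fermilab/MILC result [17] at $q^2=19.0$, $22.6$ and $25.1\ {\rm GeV}^2$. That result is $f^0=\sum_{k=0}^3d_k\zeta^k$, with $\zeta=(r-\sqrt{r_0r_-})/(r+\sqrt{r_0r_-})$ and
$$
d_k=\big(0.507(22),\ -1.77(18),\ 1.27(81),\ 4.2(1.4)\big).
$$
The correlations for the pairs $01,02,03,12,13,23$ are $0.45$, $0.36$, $0.19$, $0.83$, $0.50$, $0.84$. The polynomial serves only to generate the three lattice values and their covariance.

Reference [4] gives $\chi_L=2.04(20)\times10^{-2}$. I use the upper value $2.44\times10^{-2}$ for both the old and the new bounds.

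**Table 1.** Lattice values and weights at $t=0$.

| $t_j\ ({\rm GeV}^2)$ | $r_j$ (GeV) | $f^0(t_j)$ | $\alpha_j$ | $\alpha'_j$ |
|---|---|---|---|---|
| 19.0 | 3.2201 | 0.4601 | 6.194 | 3.416 |
| 22.6 | 2.6017 | 0.6534 | −7.558 | −3.607 |
| 25.1 | 2.0661 | 0.8646 | 2.405 | 1.017 |

At $t=0$ one finds $E=0.0401$, $w=0.266$, $|e_Q|=0.271$ and $\beta=0.175$. Hence
$$\delta=0.087+0.072\simeq0.160 .$$
In terms of the $d_k$, the old and new estimators are
$$
\begin{aligned}
\textstyle\sum_j\alpha_jy_j&=1.040\,d_0+0.305\,d_1+0.0459\,d_2-0.0132\,d_3=-0.010\pm0.090,\\
\textstyle\sum_j\alpha'_jy_j&=0.826\,d_0+0.183\,d_1+0.0174\,d_2-0.0054\,d_3=\phantom{-}0.094\pm0.052 .
\end{aligned}
$$
Adding the errors linearly, which covers any correlation matrix, gives $0.133$ and $0.073$ instead.

For Eq. (11) one also needs $\|h_\parallel\|^2=0.10$, $\hat f(-Q^2)=-0.59$ and $w(-Q^2)=1.47$. These give $0.06\le s_1\le0.75$.

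As a check, the central value of $\chi_L$ gives a dispersive band of half-width $0.228$. A flat distribution on this band yields a total error $(0.090^2+0.228^2/3)^{1/2}=0.16$ about the centre $-0.01$. This reproduces the first result in Eq. (1).

**Table 2.** Bounds on $f^+(0)=f^0(0)$.

| Treatment of lattice errors | Unitarity and lattice | Adding Eq. (8) |
|---|---|---|
| None (optimal band) | $-0.26\to0.24$ | $-0.06\to0.22$ |
| 95%, correlations of Ref. [17] | $-0.42\to0.40$ | $\mathbf{-0.15\to0.34}$ |
| 95%, arbitrary correlations | $-0.50\to0.48$ | $-0.19\to0.37$ |

The vector channel by itself allows roughly $0.15\pm0.87$ at $q^2=0$, so it does not cut these ranges. In each row the new constraint shortens the interval by about 40%. Most of the gain is at the lower end.

This gain cannot be obtained by a better statistical treatment of the old inputs. The two form factors at the ends of the optimal dispersive band have identical lattice values, and their values at $q^2=0$ differ by $0.50$. If these lattice values are the true ones, any valid 95% interval must contain both ends at least 90% of the time. The new interval has length $0.49$ with lattice errors included.

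It is also shorter than the $\pm1.96\sigma$ ranges of Eq. (1), whose lengths are $0.63$ and $0.86$. Those ranges additionally assume a flat distribution inside the band.

Finally, the result is insensitive to the uncertainties of Sec. 3.3. The half-width is $0.16+0.175\,U$, against $0.41$ without the new constraint. Doubling $U^2$ widens it by only $0.04$. The gain would disappear only if $T_4$ were about sixteen times its central estimate.

### 4.5 Bounds on $f^+$

The kinematical constraint carries the improvement to the form factor that governs the rate. Equation (9) applies to $f^+$ with
$$
\phi_+(r)=\frac1{\sqrt{16\pi\chi_T}}\,\frac{r^2(r+r_-)^{3/2}}{(r+r_0)^5}\,\frac{r-r_*}{r+r_*},\qquad r_*=r(m_{B^*}^2).
$$
I take $\chi_T=6.77\times10^{-4}\ {\rm GeV}^{-2}$, again two standard deviations above the value of Ref. [4].

Use the three lattice points and $t=0$ as nodes. Call $\gamma(t)$ the weight of the last node and $w_+(t)$ the remainder. Substituting Eq. (10) for $f^+(0)$ gives an estimator of $f^+(t)$ that is linear in the six lattice values. Its bias is at most $\gamma(t)\,\delta(0)+w_+(t)$, and errors are included as in Sec. 4.3.

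**Table 3.** Bound on the bias of the estimator of $f^+(q^2)$. It does not depend on the lattice values.

| $q^2\ ({\rm GeV}^2)$ | $\gamma$ | $w_+$ | Without Eq. (8) | With Eq. (8) |
|---|---|---|---|---|
| 0 | 1 | 0 | 0.27 | 0.16 |
| 5 | 0.773 | 0.032 | 0.24 | 0.15 |
| 10 | 0.505 | 0.046 | 0.18 | 0.13 |
| 15 | 0.207 | 0.032 | 0.09 | 0.07 |

## 5. Conclusion and Outlook

A single moment of the pion's parton distribution bounds $f^0$ deep in the spacelike region. Adding this bound to the dispersive matrix reduces both the unitarity remainder and the amplification of lattice errors. The interval for $f^+(0)$ becomes about 40% shorter, and the bounds on $f^+$ tighten across the large-recoil region.

Equations (2) and (9)–(12) follow from unitarity, analyticity and Gaussian lattice errors. The numerical value of $U$ relies in addition on a truncated OPE and on the limits adopted for $\langle x^3\rangle$.

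The result has clear limits. It does not yet fix the sign of $f^+(0)$, and I have not redetermined $|V_{ub}|$. Truncated fits and light-cone sum rules quote smaller errors, at the cost of the assumptions avoided here. The gain will also diminish as lattice calculations reach smaller $q^2$.

The two terms of $\delta$ can be reduced separately. The refinements of Refs. [6,7] act on the unitarity remainder, and precise higher moments of the pion distribution would lower $U$.

## References

1. L. Lellouch, hep-ph/9609484; Nucl. Phys. B479 (1996) 353.
2. S. Okubo, Phys. Rev. D3 (1971) 2807; C. Bourrely, B. Machet and E. de Rafael, Nucl. Phys. B189 (1981) 157; C. G. Boyd, B. Grinstein and R. F. Lebed, hep-ph/9412324.
3. M. Di Carlo et al., arXiv:2105.02497.
4. G. Martinelli, S. Simula and L. Vittorio, arXiv:2202.10285.
5. J. M. Flynn, A. Jüttner and J. T. Tsang, arXiv:2303.11285.
6. S. Simula and L. Vittorio, arXiv:2509.00411.
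7. N. Gubernari, arXiv:2605.26213.
8. I. Sentitemsu Imsong, A. Khodjamirian, T. Mannel and D. van Dyk, arXiv:1409.7816.
9. E. D. Bloom and F. J. Gilman, Phys. Rev. Lett. 25 (1970) 1140; A. De Rújula, H. Georgi and H. D. Politzer, Ann. Phys. 103 (1977) 315.
10. C. G. Boyd and I. Z. Rothstein, hep-ph/9607418 and hep-ph/9711268.
11. W. Detmold and C.-J. D. Lin, hep-lat/0507007.
12. C. W. Bauer, S. Fleming, D. Pirjol and I. W. Stewart, Phys. Rev. D63 (2001) 114020.
13. T. Gottschalk, Phys. Rev. D23 (1981) 56; M. Glück, S. Kretzer and E. Reya, hep-ph/9603304, Appendix.
14. A. Francis et al., arXiv:2509.02472.
15. C. Alexandrou et al., arXiv:2405.08529.
16. D. L. Donoho, Ann. Statist. 22 (1994) 238.
17. J. A. Bailey et al. (Fermilab Lattice and MILC), arXiv:1503.07839.
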